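\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\GG}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title{Base-Pinned Simplex Volumes in Higher Dimensions}
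\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How large must the Hausdorff dimension of $E\subset\R^d$ be if some $k$
points of $E$, together with a variable point of $E$, are to span a
positive-measure set of $k$-dimensional volumes? Borges, Foster,
Iosevich, Ou and Palsson placed the threshold between
$\max\{k-1,d/(2k)\}$ and $\max\{k-1,(d-k+2)/2\}$. We show that their
upper bound is correct to within an error smaller than $1$, for all
$2\le k\le d$. In particular, the threshold exceeds $k-1$ whenever
$d\ge3k-2$, while it is known to equal $k-1$ for $d\le3k-4$. If positive
measure is replaced by positive Hausdorff dimension, we determine the
threshold exactly: it is
\[
\max\{k-1,\lfloor(d-k)/2\rfloor\}.
\]
The examples lie near finite unions of orthogonal planes over long
ranges of scales. The matching positive result follows from repeated
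radial projection and a rigidity property of cylinders with concurrent
axes.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $2\le k\le d$ and $E\subset\R^d$. A \emph{base} in $E$ is a tuple
$\bx=(x_1,\dots,x_k)\in E^k$. Its volume set is
\[
V_\bx(E)=\{\Vol_k(z,x_1,\dots,x_k):z\in E\},
\]
where $\Vol_k$ is the $k$-dimensional volume of the simplex with the
given vertices. Let $\bM(k,d)$ be the infimum of the numbers $s$ such
that every Borel set $E\subset\R^d$ with $\dimH E>s$ has a base for
which $V_\bx(E)$ has positive Lebesgue measure. Put
\begin{equation}\label{eq:S}
\bS(k,d)=
\begin{cases}
\dfrac{d-k+1}{2},&d-k\text{ odd},\\[8pt]
\dfrac{d-k}{2}+\dfrac1{2k},&d-k\text{ even}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:measure}
Let $2\le k<d$. There is a compact set $E\subset\R^d$ with
$\dimH E\ge\bS(k,d)$ such that $V_\bx(E)$ is Lebesgue null for every
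$\bx\in E^k$.
\end{theorem}

Combined with the upper bound of \cite{BFIOP}, recalled in
Theorem~\ref{thm:BFIOP}, this gives
\begin{equation}\label{eq:window}
\max\{k-1,\bS(k,d)\}\le\bM(k,d)\le
\max\Bigl\{k-1,\frac{d-k+2}{2}\Bigr\}.
\end{equation}
The two sides differ by at most $1/2$ when $d-k$ is odd, and by less
than $1$ when $d-k$ is even. The previous bounds differed by a factor
tending to $k$ as $d\to\infty$. Since $\bS(k,d)>k-1$ exactly when
$d\ge3k-2$, the question whether $\bM(k,d)=k-1$ is now decided in every
dimension except $d=3k-3$.

We do not close the remaining gap in \eqref{eq:window}. For the
corresponding question about Hausdorff dimension, we obtain the exact
answer for all parameters.

\begin{theorem}\label{thm:dimension}
Let $2\le k\le d$. If $E\subset\R^d$ is Borel and
\begin{equation}\label{eq:threshold}
\dimH E>\max\Bigl\{k-1,\Bigl\lfloor\frac{d-k}{2}\Bigr\rfloor\Bigr\},
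\end{equation}
then $\dimH V_\bx(E)>0$ for some $\bx\in E^k$. Conversely, there is a
compact set $E\subset\R^d$, of dimension equal to the right side of
\eqref{eq:threshold}, with $\dimH V_\bx(E)=0$ for every $\bx\in E^k$.
\end{theorem}

The construction also applies to the unpinned set
$V(E)=\bigcup_{\bx\in E^k}V_\bx(E)$. For fixed $k$ and large $d$, it
improves the known obstruction $d/(2k)$.

\begin{theorem}\label{thm:unpinned}
Let $k\ge2$ and $d\ge k(k+1)$. There is a compact set $E\subset\R^d$
with $\dimH E\ge\lfloor d/(k+1)\rfloor-k+1$ such that $V(E)$ is Lebesgue
null.
\end{theorem}

\subsection{Background}
For $k=1$, volumes are distances. Falconer \cite{Falconer} used
neighborhoods of lattices to construct sets of dimension $d/2$ with null
distance sets, and proved that dimension greater than $(d+1)/2$ forces
positive measure. These two numbers are what \eqref{eq:window} becomes
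if one puts $k=1$. A proof that $d/2$ is the threshold for unpinned
distances was recently announced in \cite{OpenAI}.

For $k\ge2$ there is a second obstruction, since a $(k-1)$-plane
determines only the volume zero. Grafakos, Greenleaf, Iosevich and
Palsson \cite{GGIP} conjectured that this is the only obstruction when
$k=d$. Shmerkin and Yavicoli \cite{SY} proved the conjecture, and their
argument gives $\bM(d,d)=d-1$. They stated the threshold $k-1$ for every
$d\ge k$. Gait\'an Montejo and Palsson \cite{GP} observed that the proof
does not cover $d>k$, and asked for the value of $\bM(k,d)$.

\subsection{Recent progress in higher codimension}
It was shown in \cite{GP} that $\bM(k,d)\le\max\{k-1,d-k+1\}$. For
triangles, Borges, Foster, Ou, Palsson and Romero Acosta \cite{BFOPR}
obtained the bound $(d+2)/2$, and Palsson and Psaromiligkos \cite{PP}
lowered it to $(d+1)/2$. Both papers also give additional control of the
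base. The best general result is the following.

\begin{theorem}[Borges--Foster--Iosevich--Ou--Palsson
\cite{BFIOP}]\label{thm:BFIOP}
For $2\le k\le d$,
\[
\max\Bigl\{k-1,\frac{d}{2k}\Bigr\}\le\bM(k,d)\le
\max\Bigl\{k-1,\frac{d-k+2}{2}\Bigr\}.
\]
\end{theorem}

The upper bound is \cite[Theorem~1.1]{BFIOP}. Its proof fixes $k-1$
vertices, projects along their affine span, and studies distances to
lines through the origin. It uses the thin-plane estimates of Bright,
Ortiz and Zakharov \cite{BOZ} and the projection theorem of Peres and
Schlag \cite{PS}. The lower bound comes from a lattice, and exceeds
$k-1$ only for $d>2k(k-1)$.

\subsection{Proof outline}
We prove the positive half of Theorem~\ref{thm:dimension} first and then
turn to the examples.

\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{Reduction: Proposition~\ref{prop:reduction}.}
Radial projection from a well-chosen point of the set removes one
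ambient dimension and keeps a strict lower bound on the Hausdorff
dimension. This is a consequence of a theorem of Ren \cite{Ren}.

\item \textbf{The terminal estimate: Proposition~\ref{prop:terminal}.}
Suppose that many points of $\R^n$, $n\le2m+3$, lie on many cylinders
whose axes pass through the origin. We show that many of the directions
of the points, or many of the axes, lie on a sphere of dimension at most
$m$. A random sample from a measure of dimension greater than $m$ rarely
does this, even approximately.

\item \textbf{Iteration: Section~\ref{sec:iteration}.}
After $k-1$ reductions, volumes become distances to lines in
$\R^{d-k+2}$, and the terminal estimate applies.

\item \textbf{From planes to compact sets: Theorem~\ref{thm:passage}.}
A continuous density can be replaced, at almost no cost in energy, by a
measure on finitely many planes with prescribed directions. The measure
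can then stay on these planes while we treat one tuple of planes after
another. It therefore suffices to make the volume set small for a single
generic tuple.

\item \textbf{The examples: Section~\ref{sec:examples}.}
Put the free vertex on a plane orthogonal to the planes of all the base
vertices. The volume then depends on the free vertex only through $k$
functions, and these functions are the same for every base on the given
planes. We confine them to neighborhoods of arithmetic progressions.
\end{enumerate}

\paragraph{Attribution.}
The passage to distances from lines is the reduction of \cite{BFIOP},
and successive vertices are also selected by radial projection in
\cite{PP}. The counting step in Section~\ref{sec:terminal} is that of
K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Orthogonal subspaces were
used by Lenz to produce repeated distances in finite sets; see
\cite{Erdos}. Meeting countably many requirements, one tuple of balls at
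a time, is a method of Keleti \cite{Keleti}, M\'ath\'e \cite{Mathe}, and
Fraser and Pramanik \cite{FP}. The use of arithmetic progressions goes
back to \cite{Falconer}.

\section{Definitions and notation}

\subsection{Sets and measures}
We write $|A|$ for the Lebesgue measure of $A\subset\R$, and $\HH^\tau$
and $\HH^\tau_\infty$ for Hausdorff measure and content. On an
$a$-plane, $\HH^a$ is normalized to be Lebesgue measure. All other
measures are finite, Borel and compactly supported, and $\|\mu\|$ is the
total mass. A measure is \emph{$s$-Frostman with constant $C$} if
$\mu(B(x,r))\le Cr^s$ for all $x$ and all $0<r\le1$. Its $t$-energy is
$I_t(\mu)=\iint|x-y|^{-t}\dd\mu(x)\dd\mu(y)$.

We use the following standard facts; see \cite[Chapter~8]{Mattila}. A
Borel set of dimension greater than $s$ has a compact subset of
dimension $s$ and carries an $s$-Frostman probability measure. A set
carrying a nonzero measure of finite $t$-energy has dimension at least
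$t$.

\subsection{Simplices and Gram determinants}
For $x_0,\dots,x_k\in\R^d$, put $d_{ij}=|x_i-x_j|^2$. Since
$2\langle x_i-x_0,x_j-x_0\rangle=d_{0i}+d_{0j}-d_{ij}$, we have
\begin{equation}\label{eq:gram}
\GG(x_0,\dots,x_k):=2^k(k!)^2\Vol_k(x_0,\dots,x_k)^2
=\det\bigl(d_{0i}+d_{0j}-d_{ij}\bigr)_{1\le i,j\le k}.
\end{equation}
Thus $\GG$ is a homogeneous polynomial of degree $k$, with integer
coefficients, in the squared edge lengths.

\subsection{Radial projections}
For $z\ne0$, write $\widehat z=z/|z|$. The radial projection from $x$ is
$\pi_x(y)=(y-x)/|y-x|$. If $A$ is a subset of a Euclidean space $W$,
then $[A]\subset\mathbb P(W)$ denotes the set of lines spanned by the
nonzero elements of $A$. We need the following extension of the planar
theorem of Orponen, Shmerkin and Wang \cite{OSW}.

\begin{theorem}[Ren {\cite[Theorem~1.1]{Ren}}]\label{thm:Ren}
Let $1\le l<N$ be integers, and let $X,Y\subset\R^N$ be Borel sets of
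dimension at most $l$. If $X$ is not contained in an $l$-plane, then
\[
\sup_{x\in X}\dimH\pi_x(Y\setminus\{x\})\ge\min\{\dimH X,\dimH Y\}.
\]
\end{theorem}

\section{A radial projection reduction}

In homogeneous coordinates, a radial projection is a linear quotient.
This gives a form of Theorem~\ref{thm:Ren} that can be iterated.

\begin{proposition}\label{prop:reduction}
Let $W$ be a Euclidean space of dimension $N$, and let $0\le m<N-2$.
Suppose that $A\subset W$ is compact, spans $W$ linearly, and satisfies
$\dimH[A]>m$. Then there is a nonzero $a\in A$ such that the orthogonal
projection $A'$ of $A$ to $a^\perp$ spans $a^\perp$ and satisfies
$\dimH[A']>m$.
\end{proposition}

\begin{proof}
Choose a basis $a_1,\dots,a_N$ of $W$ inside $A$. The set $[A]$ is
$\sigma$-compact, so it contains a compact set $X_0$ with
$m<\dimH X_0\le N-2$. Every point of $X_0$ lies in an affine chart of
$\mathbb P(W)$ that also contains $[a_1],\dots,[a_N]$. After covering
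$X_0$ by finitely many small closed balls and keeping one of them, we
may assume that
\[
X=X_0\cup\{[a_1],\dots,[a_N]\}
\]
lies in a single chart $\R^{N-1}$. It is not contained in an
$(N-2)$-plane. Theorem~\ref{thm:Ren}, with $Y=X$ and $l=N-2$, gives a
nonzero $a\in A$ with $[a]\in X$ such that the radial projection of
$X\setminus\{[a]\}$ from $[a]$ has dimension greater than $m$.

The space of projective lines through $[a]$ is $\mathbb P(a^\perp)$. The
map sending a unit direction at $[a]$ to the corresponding line is a
local diffeomorphism, and it takes the radial projection of
$X\setminus\{[a]\}$ into $[A']$. Hence $\dimH[A']>m$. Finally, $A'$
spans $a^\perp$ because $A$ spans $W$.
\end{proof}

\section{The terminal estimate}\label{sec:terminal}

In this section, $m\ge0$ and $n\ge2$ are integers with
\begin{equation}\label{eq:range}
n\le2m+3.
\end{equation}

\begin{proposition}\label{prop:terminal}
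If $Y\subset\R^n$ is compact and $\dimH[Y]>m$, then there is a nonzero
$y\in Y$ such that
\[
\dimH\{\dist(z,\R y):z\in Y\}>0.
\]
\end{proposition}

For $z\in\R^n$ and $u\in S^{n-1}$, put
\[
\Phi(z,u)=\dist(z,\R u)^2=|z|^2-\langle z,u\rangle^2.
\]
A \emph{small sphere} is a nonempty intersection of $S^{n-1}$ with an
affine subspace of dimension at most $m+1$. We begin with an exact
statement about finite configurations.

\begin{lemma}[Points on common cylinders]\label{lem:exact}
Let $L\ge1$ be an integer and $M=2^nL$. Let $z_1,\dots,z_M\in\R^n$ and
$u_1,\dots,u_M\in S^{n-1}$, with repetitions allowed. Suppose that
$\langle z_i,u_j\rangle>0$ for all $i,j$, and that $\Phi(z_i,u_j)$ does
not depend on $i$. Then one of the lists $(\widehat z_i)_i$ and
$(u_j)_j$ has $L$ terms on a common small sphere.
\end{lemma}

\begin{proof}
Write $\alpha_i=|z_i|^2$ and $t_j=\Phi(z_i,u_j)$. Then $t_j<\alpha_i$
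and
\begin{equation}\label{eq:root}
\langle z_i,u_j\rangle=\sqrt{\alpha_i-t_j}.
\end{equation}
We claim that one of the sequences $(\alpha_i)$ and $(t_j)$ takes at
most $2^n$ values.

Suppose that $(\alpha_i)$ takes more than $2^n$ values, and hence at
least $n+1$. Then there is a relation $\sum_{i\in J}c_iz_i=0$ in which
$1\le\#J\le n+1$, every $c_i$ is nonzero, and the numbers $\alpha_i$,
$i\in J$, are distinct. Let $\alpha$ be the smallest of them. For
$t<\alpha$, define
\[
R(t)=\prod_{\epsilon\in\{\pm1\}^J}\
\sum_{i\in J}\epsilon_ic_i\sqrt{\alpha_i-t}.
\]
As a polynomial in the square roots, this product is homogeneous of
degree $2^{\#J}$ and even in each variable. It is therefore a polynomial
in $t$ of degree at most $2^n$. Each factor is real analytic on
$(-\infty,\alpha)$. No factor vanishes identically, since its derivative
is unbounded as $t\uparrow\alpha$. Thus $R$ is not the zero polynomial.
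By \eqref{eq:root}, every $t_j$ is a root of $R$. This proves the claim.

Consequently there is a set $I$ of $L$ indices on which either
$(\alpha_i)$ or $(t_j)$ is constant. In the first case, \eqref{eq:root}
shows that $\langle\widehat z_i,u_j\rangle$ does not depend on $i\in I$.
In the second case it does not depend on $j\in I$. Either way, one list
has $L$ terms whose differences are orthogonal to every term of the
other list. If the affine span of these $L$ terms has dimension at most
$m+1$, they lie on a small sphere. Otherwise the other list lies in a
linear subspace of dimension at most $n-(m+2)\le m+1$, by
\eqref{eq:range}, and so that list lies on a small sphere.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $\sigma$ be a $t$-Frostman probability measure on $S^{n-1}$, where
$t>m$, and suppose that $L(t-m)\ge n(m+2)+1$. For $\rho>0$, the
probability that $L$ independent samples from $\sigma$ lie within $\rho$
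of a common small sphere is at most $C\rho$, with $C$ independent of
$\rho$.
\end{lemma}

\begin{proof}
We may assume that $\rho\le1$. Every small sphere is contained in a set
$c+T(S^m)$, where $|c|\le1$ and $T\colon\R^{m+1}\to\R^n$ is linear of
norm at most $1$. The pairs $(c,T)$ have a $\rho$-net with
$O(\rho^{-n(m+2)})$ elements. The samples in question all lie within
$3\rho$ of $c+T(S^m)$ for some element of this net. That neighborhood is
covered by $O(\rho^{-m})$ balls of radius $\rho$, so it has measure
$O(\rho^{t-m})$. The probability is thus $O(\rho^{L(t-m)-n(m+2)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:terminal}]
By countable stability, there is a closed ball $B$, so small that
$\langle z,z'\rangle>0$ for all $z,z'\in B$, for which the compact set
$\Theta=\{\widehat z:z\in Y\cap B\}$ has dimension greater than $m$.
Choose $t>m$ and a $t$-Frostman probability measure $\sigma$ on
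$\Theta$. Choose a probability measure $\mu$ on $Y\cap B$ whose image
under $z\mapsto\widehat z$ is $\sigma$ \cite[Theorem~1.20]{Mattila}.
Take $L$ as in Lemma~\ref{lem:sample}, and put $M=2^nL$.

\smallskip\noindent\textbf{Step 1: Approximate configurations are rare.}
Let $\Omega=\{\widehat z:z\in B\}$. On the compact semialgebraic set
$B^M\times\Omega^M$, consider the polynomial
\[
G(z_1,\dots,z_M,u_1,\dots,u_M)
=\sum_{i,i',j}\bigl(\Phi(z_i,u_j)-\Phi(z_{i'},u_j)\bigr)^2.
\]
Its zero set $\mathcal Z\subset B^M\times\Omega^M$ is nonempty, since
the $z_i$ may coincide. The \L{}ojasiewicz inequality
\cite[Corollary~2.6.7]{BCR} states that if $f,g$ are continuous
semialgebraic functions on a compact semialgebraic set and $g$ vanishes
wherever $f$ does, then $|g|\le C|f|^\theta$ for some $C,\theta>0$.
Hence
\[
\dist(w,\mathcal Z)\le C\,G(w)^\theta\qquad(w\in B^M\times\Omega^M).
\]
Lemma~\ref{lem:exact} applies at every point of $\mathcal Z$, and
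$z\mapsto\widehat z$ is Lipschitz on $B$. So if $G\le4M^3\delta^2$, then
$L$ of the $\widehat z_i$, or $L$ of the $u_j$, lie within
$O(\delta^{2\theta})$ of a small sphere. Summing the bound of
Lemma~\ref{lem:sample} over the $2\binom ML$ choices of terms gives
\begin{equation}\label{eq:rare}
(\mu^M\times\sigma^M)\{G\le4M^3\delta^2\}\le C'\delta^{2\theta}
\qquad(\delta>0).
\end{equation}

\smallskip\noindent\textbf{Step 2: Single coincidences are rare.}
Fix $z'\in B$ and $\delta>0$. Let $\chi(z,u)$ be the indicator of the
event $|\Phi(z,u)-\Phi(z',u)|\le\delta$. Two applications of Jensen's
inequality give
\begin{align*}
\iint\prod_{i,j}\chi(z_i,u_j)\dd\sigma^M\dd\mu^M
&=\int\Bigl(\int\prod_i\chi(z_i,u)\dd\sigma(u)\Bigr)^M\dd\mu^M\\
&\ge\Bigl(\int\Bigl(\int\chi(z,u)\dd\mu(z)\Bigr)^M\dd\sigma(u)\Bigr)^M
\ge\Bigl(\iint\chi\dd\mu\dd\sigma\Bigr)^{M^2}.
\end{align*}
Wherever the first integrand is nonzero, $G\le4M^3\delta^2$. Using
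\eqref{eq:rare} and then integrating in $z'$, we obtain
\begin{equation}\label{eq:collision}
(\mu\times\mu\times\sigma)\{|\Phi(z,u)-\Phi(z',u)|\le\delta\}
\le C''\delta^{2\beta},\qquad\beta=\theta/M^2.
\end{equation}

\smallskip\noindent\textbf{Step 3: Energy.}
Let $\nu_u$ be the image of $\mu$ under $\Phi(\cdot,u)$. Summing
\eqref{eq:collision} over dyadic $\delta$ shows that
$\int I_\beta(\nu_u)\dd\sigma(u)<\infty$. Hence $I_\beta(\nu_u)<\infty$
for some $u=\widehat y$ with $y\in Y\cap B$. The squared distances from
$Y$ to $\R y$ then form a set of dimension at least $\beta$. Squaring is
Lipschitz on bounded sets, so the same holds for the distances.
\end{proof}

\section{Iteration and the dimension bound}\label{sec:iteration}

\begin{proof}[Proof of the first assertion of
Theorem~\ref{thm:dimension}]
Replace $E$ by a compact subset that still satisfies
\eqref{eq:threshold}, and replace $\R^d$ by the affine span of $E$. The
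new ambient dimension is at least $k$, because $\dimH E>k-1$, and
\eqref{eq:threshold} remains true when $d$ decreases. With this value of
$d$, put
\[
m=\lfloor(d-k)/2\rfloor,\qquad n=d-k+2.
\]
Then $2\le n\le2m+3$.

The set $A=\{(1,x):x\in E\}$ spans $\R^{d+1}$, and
$\dimH[A]=\dimH E>m$. Apply Proposition~\ref{prop:reduction} $k-1$
times. At every application the ambient dimension $N$ is at least
$d-k+3$, so $m<N-2$ as required. We obtain $x_1,\dots,x_{k-1}\in E$ such
that the vectors $(1,x_i)$ span a subspace $U$ of dimension $k-1$, and
the image $A'$ of $A$ in $\R^{d+1}/U$ satisfies $\dimH[A']>m$.

Let $\Pi$ be the orthogonal projection of $\R^d$ onto the orthogonal
complement of the vectors $x_i-x_1$, $2\le i\le k-1$. Identify its range
isometrically with $\R^n$. The linear map
$(\lambda,x)\mapsto\Pi(x-\lambda x_1)$ is onto and has kernel $U$.
Therefore the compact set $Y=\Pi(E-x_1)$ satisfies $\dimH[Y]>m$.

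Let $y=\Pi(x_k-x_1)$, with $x_k\in E$, be the point supplied by
Proposition~\ref{prop:terminal}. Writing the volume as a product of
successive heights gives
\[
\Vol_k(z,x_1,\dots,x_k)=c\,|y|\,\dist\bigl(\Pi(z-x_1),\R y\bigr),
\]
where $c>0$ depends only on $k$ and $x_1,\dots,x_{k-1}$. Hence
$\dimH V_\bx(E)>0$.
\end{proof}

\section{The passage from planes to compact sets}

Fix $0<s\le d$ throughout this section.

\subsection{Refinement and energy}
Put $\kappa(r)=r^{-s}(1+|\log r|)^{-2}$ for $r>0$, and
$\kappa(0)=\infty$. For $\mu\ne0$, define
\[
\JJ(\mu)=\|\mu\|^{-2}\iint\kappa(|x-y|)\dd\mu(x)\dd\mu(y).
\]
If $\JJ(\mu)<\infty$, then $I_t(\mu)<\infty$ for every $t<s$, and so
$\dimH\supp\mu\ge s$.

\begin{lemma}\label{lem:energy}
Suppose that the measures $\mu_j$ are supported in a common bounded set,
are $s$-Frostman with a common constant, and converge weakly to
$\mu\ne0$. Then $\JJ(\mu_j)\to\JJ(\mu)<\infty$.
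\end{lemma}

\begin{proof}
The limit is also $s$-Frostman. For all the measures involved, the pairs
with $|x-y|\le2^{-l}$ contribute $O(\sum_{i\ge l}i^{-2})$ to the double
integral, with a uniform constant. Away from the diagonal the kernel is
continuous, so weak convergence applies after a continuous cutoff. Also
$\|\mu_j\|\to\|\mu\|$.
\end{proof}

The conclusion does not involve the size of the common Frostman
constant. We will use this repeatedly.

\begin{definition}
A family of measures, indexed by $j\to\infty$ or by $\delta\to0$,
\emph{refines} $\mu$ if its members are supported in $\supp\mu$, are
$s$-Frostman with a common constant, and converge weakly to $\mu$. A
\emph{flat piece} on an affine plane $P$ of dimension $a\ge s$ is a
measure $f\,\HH^a|_P$ with $f\in C_c(P)$ and $f\ge0$. We allow $f=0$.
\end{definition}

Flat pieces are $s$-Frostman. By Lemma~\ref{lem:energy}, if some
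summands in a nonzero finite sum of $s$-Frostman measures are replaced
by sufficiently late members of refining families, then $\JJ$ changes by
as little as we wish. We need three kinds of refinement.

\begin{lemma}\label{lem:refine}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \emph{(Slicing.)} Let $W\subset\R^d$ be a subspace of dimension
$a\ge s$, identify $W^\perp$ isometrically with $\R^{d-a}$, and let
$\theta\in W^\perp$. If $0\le f\in C_c(\R^d)$, then $f\dd x$ is refined
by the finite sums of flat pieces
\[
j^{a-d}\sum_{c\in\theta+j^{-1}\Z^{d-a}}f\,\HH^a|_{c+W},
\qquad j=1,2,\dots.
\]
\item \emph{(Cutting.)} Let $\mu$ be a flat piece on $P$, and let
$Z\subset P$ be closed and null in $P$. Then $\mu$ is refined by flat
pieces whose supports avoid $Z$.
\item \emph{(Thinning.)} Let $\mu$ be a flat piece on an $a$-plane $P$.
Let $\phi_1,\dots,\phi_l$ be smooth functions on $P$ whose gradients are
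linearly independent at every point of $\supp\mu$. Let
$\gamma_1,\dots,\gamma_l\in(0,1]$ satisfy
\begin{equation}\label{eq:budget}
s\le a-l+\gamma_1+\dots+\gamma_l.
\end{equation}
For every fixed $0<\eta\le1/2$, the measure $\mu$ is refined by flat
pieces $\mu_\delta$, $0<\delta<1$, such that
\[
\dist(\phi_i(x),\delta^{\gamma_i}\Z)\le\eta\delta
\qquad(x\in\supp\mu_\delta,\ 1\le i\le l).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Weak convergence is the convergence of Riemann sums. A ball of
radius $r\le1$ has mass $O((r+j^{-1})^{d-a}r^a)=O(r^s)$.

(ii) Multiply the density by $\min\{1,(j\dist(\cdot,Z)-1)_+\}$.

(iii) Let $\psi(t)=(1-|t|)_+$ and $h_i=\delta^{\gamma_i}\ge\delta$.
Define
\[
g_i(t)=\frac{h_i}{\eta\delta}\sum_{q\in\Z}
\psi\Bigl(\frac{t-qh_i}{\eta\delta}\Bigr),
\qquad
\mu_\delta=\Bigl(\prod_{i=1}^lg_i\circ\phi_i\Bigr)\mu.
\]
The support conditions are immediate. The function $g_i$ has period
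$h_i$ and mean $1$, and is bounded by $h_i/(\eta\delta)$. For an
interval $I$ of length $r\le1$, it follows that
\[
\int_Ig_i\le
\begin{cases}
2r,&h_i\le r\le1,\\
h_i,&\delta\le r\le h_i,\\
rh_i/(\eta\delta),&r\le\delta.
\end{cases}
\]
In all three cases, $\int_Ig_i\le\eta^{-1}r^{\gamma_i}$.

By a finite partition of unity, we may assume that $\phi_1,\dots,\phi_l$
are the first $l$ coordinates of a smooth bi-Lipschitz chart
$w=(w_1,\dots,w_a)$ around $\supp\mu$. In this chart, $\mu_\delta$ has
density $F(w)\prod_ig_i(w_i)$, where $F\in C_c(\R^a)$ does not depend on
$\delta$. The interval bound and Fubini's theorem give
\[
\mu_\delta(B(x,r))\le C\eta^{-l}r^{a-l+\gamma_1+\dots+\gamma_l}
\le C\eta^{-l}r^s\qquad(r\le1),
\]
uniformly in $\delta$. Finally, $\prod_ig_i(w_i)$ has mean $1$ on every
box in $\R^l$ with sides $h_1,\dots,h_l$, and these sides tend to zero.
Uniform continuity now gives $\mu_\delta\to\mu$ weakly.
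\end{proof}

\subsection{Sizes of volume sets}
For compact sets $K_0,\dots,K_k\subset\R^d$ and $0<\tau\le1$, put
\begin{align*}
\Sigma_\tau(K_0,\dots,K_k)
&=\sup_{\bx\in K_1\times\dots\times K_k}
\HH^\tau_\infty\bigl(\GG(K_0,\bx)\bigr),\\
\Sigma_*(K_0,\dots,K_k)&=\bigl|\GG(K_0\times\dots\times K_k)\bigr|.
\end{align*}
Both are zero if some $K_i$ is empty. We call these functionals
\emph{sizes}. A size is monotone and finitely subadditive in each
argument.

\begin{lemma}\label{lem:usc}
Let $\Sigma$ be a size, and suppose that the compact sets $K_i^j$
decrease to $K_i$ as $j\to\infty$. If $\Sigma(K_0,\dots,K_k)<\eps$, then
$\Sigma(K_0^j,\dots,K_k^j)<\eps$ for all large $j$.
\end{lemma}

\begin{proof}
For $\Sigma_*$, note that the compact sets $\GG(\prod_iK_i^j)$ decrease
to $\GG(\prod_iK_i)$. For $\Sigma_\tau$, choose $\eps'$ strictly between
$\Sigma_\tau(K_0,\dots,K_k)$ and $\eps$. If the conclusion fails, there
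are bases $\bx^j\in K_1^j\times\dots\times K_k^j$ with
$\HH^\tau_\infty(\GG(K_0^j,\bx^j))>\eps'$. Along a subsequence they
converge to some $\bx\in K_1\times\dots\times K_k$. Cover $\GG(K_0,\bx)$
by open intervals $I$ with $\sum|I|^\tau<\eps'$. By compactness and
continuity, these intervals cover $\GG(K_0^j,\bx^j)$ for large $j$ in
the subsequence. This is a contradiction.
\end{proof}

\begin{definition}\label{def:compressible}
Let $\Sigma$ be a size. A tuple $(P_0,\dots,P_k)$ of affine planes, each
of dimension at least $s$, is \emph{$(s,\Sigma)$-compressible} if there
are closed sets $Z_i\subset P_i$, null in $P_i$, with the following
property. Let $\eps>0$, and let $\mu_i$ be flat pieces on $P_i$ whose
supports avoid $Z_i$. Then there are flat pieces $\mu_{i,\delta}$ on
$P_i$ which refine $\mu_i$ and satisfy
\[
\Sigma(\supp\mu_{0,\delta},\dots,\supp\mu_{k,\delta})<\eps
\qquad(0<\delta<1).
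\]
The refining families, and their Frostman constants, may depend on
$\eps$.
\end{definition}

\subsection{The construction}

\begin{theorem}\label{thm:passage}
Let $\mathcal S$ be a countable collection of sizes, and let
$W_0,\dots,W_k$ be subspaces of $\R^d$. Suppose that for almost every
$(c_0,\dots,c_k)\in W_0^\perp\times\dots\times W_k^\perp$, the tuple
$(c_0+W_0,\dots,c_k+W_k)$ is $(s,\Sigma)$-compressible for every
$\Sigma\in\mathcal S$. Then there is a compact set $E\subset\R^d$ with
$\dimH E\ge s$ such that
\begin{enumerate}[label=(\alph*)]
\item if $\Sigma_\tau\in\mathcal S$, then $\HH^\tau(V_\bx(E))=0$ for
every $\bx\in E^k$;
\item if $\Sigma_*\in\mathcal S$, then $|V(E)|=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{requirement} consists of a size $\Sigma\in\mathcal S$, a
rational $\eps>0$, and pairwise disjoint closed balls $Q_0,\dots,Q_k$
with rational centers and radii. A compact set $K$ \emph{meets} it if
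\[
\Sigma(K\cap Q_0,\dots,K\cap Q_k)<\eps.
\]
In that case so does every compact subset of $K$ and, by
Lemma~\ref{lem:usc}, every sufficiently small closed neighborhood of
$K$.

\smallskip\noindent\textbf{Step 1: One requirement.}
Fix a requirement, a nonzero function $0\le f\in C_c(\R^d)$, and
$\zeta>0$. We find a nonzero $s$-Frostman measure $\nu$ such that
\begin{equation}\label{eq:onestep}
\supp\nu\subset\supp f,\qquad
\JJ(\nu)<\JJ(f\dd x)+\zeta,
\end{equation}
and $\supp\nu$ meets the requirement.

Choose continuous functions $\chi_0,\dots,\chi_k\ge0$ with sum $1$ such
that $\chi_i=1$ on a neighborhood of $Q_i$. Then $\supp(\chi_if)$ avoids
$Q_j$ for $j\ne i$. Choose $(\theta_0,\dots,\theta_k)\in\prod_iW_i^\perp$
so that all its translates by vectors with rational coordinates avoid
the exceptional null set in the hypothesis. Slice each $\chi_if\dd x$
parallel to $W_i$, with offset $\theta_i$, by
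Lemma~\ref{lem:refine}(i). A sufficiently fine slicing gives a nonzero
measure
\[
\nu=\sum_{i=0}^k\ \sum_{P\in\mathcal P_i}\nu_{i,P}
\]
satisfying \eqref{eq:onestep}. Here $\mathcal P_i$ is a finite family of
translates of $W_i$, and $\nu_{i,P}$ is a flat piece on $P$. Adding zero
pieces if necessary, we take each $\mathcal P_i$ nonempty. Every tuple
in $\mathcal P_0\times\dots\times\mathcal P_k$ is
$(s,\Sigma)$-compressible. Let $T$ be the number of these tuples.

Treat the tuples in any order. For a tuple $(P_0,\dots,P_k)$, first cut
the current pieces $\nu_{i,P_i}$ away from the corresponding sets $Z_i$,
by Lemma~\ref{lem:refine}(ii). Then refine them as in
Definition~\ref{def:compressible}, so that
\begin{equation}\label{eq:onetuple}
\Sigma(\supp\nu_{0,P_0},\dots,\supp\nu_{k,P_k})<\eps/T.
\end{equation}
By Lemma~\ref{lem:energy}, both replacements can be made so that the sum
$\nu$ stays nonzero and still satisfies \eqref{eq:onestep}. The new
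pieces lie on the same planes, so the list of tuples does not change.
Their supports only shrink, so \eqref{eq:onetuple} remains true for the
tuples already treated.

After $T$ rounds, \eqref{eq:onetuple} holds for all tuples. Since
$\supp\nu\cap Q_i\subset\bigcup_{P\in\mathcal P_i}\supp\nu_{i,P}$,
subadditivity shows that $\supp\nu$ meets the requirement.

\smallskip\noindent\textbf{Step 2: All requirements.}
Enumerate the requirements. Start with an open ball $U_0$ and a nonzero
$0\le f_0\in C_c(U_0)$. Given an open set $U_{j-1}$ and a nonzero
$0\le f_{j-1}\in C_c(U_{j-1})$, apply Step~1 to $f_{j-1}$ and the $j$th
requirement, with $\zeta=2^{-j}$. Let $U_j$ be an open neighborhood of
$\supp\nu$ whose closure lies in $U_{j-1}$ and meets the $j$th
requirement. The convolutions of $\nu$ with a nonnegative, compactly
supported, smooth approximate identity are $s$-Frostman with the same
constant as $\nu$. By Lemma~\ref{lem:energy}, one of them is a function
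$f_j\in C_c(U_j)$ with
\[
\JJ(f_j\dd x)<\JJ(f_{j-1}\dd x)+2^{-j}.
\]

Put $E=\bigcap_j\overline{U_j}$. This compact set meets every
requirement. A subsequence of the probability measures
$f_j\dd x/\!\int f_j$ converges weakly to a probability measure $\mu$ on
$E$. Since $\kappa$ is nonnegative and lower semicontinuous,
$\JJ(\mu)\le\JJ(f_0\dd x)+1<\infty$. Hence $\dimH E\ge s$.

\smallskip\noindent\textbf{Step 3: The volume sets.}
We have $\Sigma(E\cap Q_0,\dots,E\cap Q_k)=0$ for every
$\Sigma\in\mathcal S$ and every tuple of disjoint rational balls. The
vertices of a simplex of nonzero volume are distinct, so they lie in
such a tuple of balls. For a fixed $\bx\in E^k$, the set
$\GG(E,\bx)\setminus\{0\}$ is therefore covered by the countably many
sets $\GG(E\cap Q_0,\bx)$ that come from tuples with
$\bx\in Q_1\times\dots\times Q_k$. If $\Sigma_\tau\in\mathcal S$, each
of them is $\HH^\tau$-null. In the same way, $\GG(E^{k+1})$ is Lebesgue
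null if $\Sigma_*\in\mathcal S$. The square root is locally Lipschitz on
$(0,\infty)$, so (a) and (b) follow from \eqref{eq:gram}.
\end{proof}

\section{Sharpness and the examples}\label{sec:examples}

It remains to exhibit compressible tuples. Below, the constants $C$ and
those implicit in $O(\cdot)$ may depend on the planes and on the
supports of the original pieces $\mu_i$. They never depend on $\eta$,
$\delta$ or the base. We use two observations.

First, let $a\ge k$, and let $b_1,\dots,b_k\in\R^a$ be affinely
independent. Then $\aff(b_1,\dots,b_k)$ is closed and null in $\R^a$.
Outside it, the $k$ functions $u\mapsto|u-b_i|^2$ have linearly
independent gradients $2(u-b_i)$.

Second, let $K_0,\dots,K_k$ be compact subsets of a fixed bounded set.
Suppose that for every base $\bx\in K_1\times\dots\times K_k$ there is
$p_\bx\in\R^k$ with
\begin{equation}\label{eq:lattice}
\bigl(|z-x_1|^2,\dots,|z-x_k|^2\bigr)\in
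p_\bx+\delta^{\tau/k}\Z^k+O(\eta\delta)\qquad(z\in K_0).
\end{equation}
For a fixed base, these vectors lie in $O(\delta^{-\tau})$ balls of
radius $O(\eta\delta)$, and the other edge lengths do not vary with $z$.
The polynomial in \eqref{eq:gram} is Lipschitz on bounded sets. Hence
\begin{equation}\label{eq:cover}
\Sigma_\tau(K_0,\dots,K_k)\le C\delta^{-\tau}(\eta\delta)^\tau
=C\eta^\tau.
\end{equation}

\subsection{The base-pinned examples}

\begin{lemma}[Two orthogonal directions]\label{lem:orthogonal}
Let $d=a+m$ with $a\ge k$ and $m\ge1$. Put $W_0=\R^a\times\{0\}$ and
$W_1=\dots=W_k=\{0\}\times\R^m$. If $0<\tau\le1$ and $m\le a-k+\tau$,
then almost every tuple of translates of $W_0,\dots,W_k$ is
$(m,\Sigma_\tau)$-compressible.
\end{lemma}

\begin{proof}
Write $P_0=\R^a\times\{c\}$ and $P_i=\{b_i\}\times\R^m$. For almost
every tuple, the points $b_i$ are affinely independent. Take
$Z_0=\aff(b_1,\dots,b_k)\times\{c\}$, and $Z_i=\varnothing$ for $i\ge1$.
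For $z=(u,c)\in P_0$ and $x_i=(b_i,v_i)\in P_i$, we have
\[
|z-x_i|^2=\phi_i(z)+|c-v_i|^2,\qquad\phi_i(z)=|u-b_i|^2.
\]
Thin $\mu_0$ along $\phi_1,\dots,\phi_k$, with all exponents equal to
$\tau/k$, and leave the other pieces unchanged. Condition
\eqref{eq:budget} is the hypothesis $m\le a-k+\tau$. The new supports
satisfy \eqref{eq:lattice} with $p_\bx=(|c-v_i|^2)_i$. By
\eqref{eq:cover}, it suffices to choose $\eta$ with $C\eta^\tau<\eps$.
\end{proof}

\begin{proof}[Proof of the second assertion of
Theorem~\ref{thm:dimension}]
Let $m=\lfloor(d-k)/2\rfloor$. If $m\le k-1$, take a $(k-1)$-dimensional
cube. Otherwise put $a=d-m\ge m+k$. Lemma~\ref{lem:orthogonal} applies
for every $0<\tau\le1$. Theorem~\ref{thm:passage}, with $s=m$ and
$\mathcal S=\{\Sigma_{1/j}:j\ge1\}$, gives a compact set with
$\dimH E\ge m$ and $\dimH V_\bx(E)=0$ for every base. The first
assertion of the theorem forces $\dimH E=m$.
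\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
We apply Theorem~\ref{thm:passage} with $s=\bS(k,d)$ and
$\mathcal S=\{\Sigma_1\}$.

\smallskip\noindent\textbf{If $d-k$ is odd.}
Put $m=(d-k+1)/2\ge1$ and $a=m+k-1$. Then $s=m$, and
Lemma~\ref{lem:orthogonal} with $\tau=1$ gives the required
compressibility.

\smallskip\noindent\textbf{If $d-k$ is even.}
Put $m=(d-k)/2\ge1$ and $a=m+k-1\ge k$, so that $s=m+1/(2k)$. This time
the planes share one coordinate. Write $\R^d=\R^a\times\R\times\R^m$,
and consider
\[
P_0=\R^a\times\R\times\{c\},\qquad
P_i=\{b_i\}\times\R\times\R^m\quad(1\le i\le k).
\]
As before, the $b_i$ are almost always affinely independent. Take
$Z_0=\aff(b_1,\dots,b_k)\times\R\times\{c\}$, and $Z_i=\varnothing$ for
$i\ge1$. For $z=(u,e,c)\in P_0$ and $x_i=(b_i,e_i,v_i)\in P_i$,
\begin{equation}\label{eq:shared}
|z-x_i|^2=\phi_i(z)+(e-e_i)^2+|c-v_i|^2,\qquad\phi_i(z)=|u-b_i|^2.
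\end{equation}

Thin $\mu_0$ along the $k+1$ functions $\phi_1,\dots,\phi_k,e$, with
exponents $1/k,\dots,1/k,1/(2k)$. Their gradients are independent
outside $Z_0$. For $i\ge1$, thin $\mu_i$ along the single function
$e_i$, with exponent $1/(2k)$. Use the same $\eta$ and $\delta$ for all
the pieces. Condition \eqref{eq:budget} holds with equality in both
cases:
\[
(a+1)-(k+1)+1+\frac1{2k}=s,\qquad(m+1)-1+\frac1{2k}=s.
\]

On the new supports, $e-e_i$ is bounded and lies within $2\eta\delta$ of
$\delta^{1/(2k)}\Z$. Its square therefore lies within $O(\eta\delta)$ of
$\delta^{1/k}\Z$, as does $\phi_i(z)$. By \eqref{eq:shared}, condition
\eqref{eq:lattice} holds with $\tau=1$ and $p_\bx=(|c-v_i|^2)_i$. Now
\eqref{eq:cover} gives $\Sigma_1\le C\eta$, which is less than $\eps$
for small $\eta$. The tuple is thus $(s,\Sigma_1)$-compressible.
\end{proof}

\subsection{The unpinned example}

\begin{proof}[Proof of Theorem~\ref{thm:unpinned}]
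Put $m=\lfloor d/(k+1)\rfloor\ge k$ and $s=m-k+1$. We may work in
$\R^{(k+1)m}$, written as an orthogonal sum of $m$-dimensional subspaces
$W_0,\dots,W_k$. Let $P_i=c_i+W_i$ with $c_i\in W_i^\perp$, and let
$c_{ji}$ be the component of $c_j$ in $W_i$. For almost every tuple and
every $i$, the $k$ points $c_{ji}$, $j\ne i$, are affinely independent.
Take $Z_i=c_i+\aff(c_{ji}:j\ne i)$.

For $x_i=c_i+w_i\in P_i$ and $j\ne i$, define
\[
\phi_{ij}(x_i)=|w_i-c_{ji}|^2+\frac12\sum_{l\ne i,j}|c_{il}-c_{jl}|^2.
\]
Then $|x_i-x_j|^2=\phi_{ij}(x_i)+\phi_{ji}(x_j)$. Thin each $\mu_i$
along its $k$ functions $\phi_{ij}$, with all exponents equal to $1/k$.
Condition \eqref{eq:budget} holds with equality. On the new supports,
every squared edge length lies within $2\eta\delta$ of $\delta^{1/k}\Z$.
The polynomial in \eqref{eq:gram} is homogeneous of degree $k$ and has
integer coefficients. The values of $\GG$ therefore lie in a bounded
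interval and within $C\eta\delta$ of $\delta\Z$, so
$\Sigma_*=O(\eta)$. Apply Theorem~\ref{thm:passage} with
$\mathcal S=\{\Sigma_*\}$.
\end{proof}

\subsection{Triangle areas}
We finish by writing out the case $k=2$. The earlier bounds were
$\max\{1,d/4\}\le\bM(2,d)\le d/2$. For $d\ge3$, \eqref{eq:window} gives
\[
\frac d2-\frac12\le\bM(2,d)\le\frac d2\quad(d\text{ odd}),
\qquad
\frac d2-\frac34\le\bM(2,d)\le\frac d2\quad(d\text{ even}).
\]
Thus the planar threshold $1$ already fails in $\R^4$, where
$\bM(2,4)\ge5/4$. Our results leave open whether $\bM(2,3)=1$.

The exact threshold for an area set of positive dimension over some
fixed base is $\max\{1,\lfloor d/2\rfloor-1\}$. In $\R^5$, for example,
every Borel set of dimension greater than $1$ has such a base, although
there is a compact set of dimension at least $2$ all of whose
base-pinned area sets are null. For unpinned areas,
Theorem~\ref{thm:unpinned} gives the obstruction $\lfloor d/3\rfloor-1$,
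which exceeds $d/4$ for all $d\ge21$.

\end{document}
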